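\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{instance}{Instance}
\newtheorem{openP}{Open Problem}
\newtheorem{problem}{Problem}

\floatname{algorithm}{Mechanism}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{frontmatter}

\title{On Approximation Guarantees of Truthful Cake Cutting Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deterministic direct-revelation mechanisms for cake cutting with piecewise-constant valuations.
Bu, Song and Tao proved that no truthful mechanism for two agents is proportional, or even $0.974031$-approximately proportional.
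They asked whether some positive approximation ratio is achievable, and whether a truthful mechanism can at least give every agent a positive value.

We settle the first question for mechanisms that allocate the entire cake.
For every $\alpha>0$, no such mechanism is truthful and $\alpha$-approximately proportional, even under all of the following restrictions:
\begin{itemize}
\item the cake is divided between two agents;
\item both value density functions are strictly positive;
\item each of them takes at most three values.
\end{itemize}
Consequently, no truthful mechanism for dividing a chore between two agents beats the trivial ratio $2$.
For mechanisms that may discard cake, we improve the constant from $0.974031$ to $0.922$; smaller constants remain open in that model.

We answer the second question affirmatively for any number of agents.
In fact, a truthful mechanism that discards cake can give each agent a fraction of her proportional share that tends to zero \emph{arbitrarily slowly} with the length of the shortest step of her own value density function.
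If pieces may be arbitrary measurable sets, the same guarantee is achievable without discarding anything, and our impossibility result shows that this is best possible for two agents.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sect:intro}

In the cake cutting problem, which goes back to Steinhaus~\cite{Steinhaus}, a heterogeneous resource represented by $[0,1]$ is divided among $n$ agents.
The preference of an agent is a \emph{value density function}, and her value for a piece is the integral of this function over the piece.
An allocation is \emph{proportional} if it gives each agent at least $1/n$ of her value for the whole cake, and \emph{$\alpha$-approximately proportional} if it gives her at least $\alpha/n$ of it.

Proportional allocations are easy to find when the valuations are known.
When they are private, one would like a \emph{truthful} mechanism, in which no agent ever gains by misreporting.
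Chen, Lai, Parkes and Procaccia~\cite{CLPP} designed a deterministic truthful proportional mechanism for value density functions with values in $\{0,1\}$, and asked whether one exists for general piecewise-constant functions.
Bu, Song and Tao~\cite{BST}, in a paper that extends~\cite{Tao}, showed that the answer is no.
Their proof needs only two agents with strictly positive value density functions, and it rules out $0.974031$-approximate proportionality as well.
It leaves open whether truthfulness costs a few percent of the proportional share or all of it.
They posed the following two problems.

\begin{problem}[\cite{BST}, Open Problem 1]\label{prob:constant}
Is $\alpha$-approximate proportionality achievable by a deterministic truthful mechanism for some constant $\alpha>0$?
\end{problem}

\begin{problem}[\cite{BST}, Open Problem 2]\label{prob:positive}
Can a deterministic truthful mechanism guarantee a positive value to every agent?
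\end{problem}

Each problem has two versions.
An \emph{entire} mechanism allocates the whole cake, as the classical protocols do, and as any mechanism must when the resource is a chore.
A mechanism with \emph{free disposal} may leave cake unallocated.
For piecewise-constant valuations, all positive ratios have so far been excluded only under additional requirements:
\begin{itemize}
\item Menon and Larson~\cite{ML} exclude them for \emph{non-wasteful} mechanisms, which give every desired part of the cake to an agent who desires it. Their proof uses agents who have value zero on parts of the cake.
\item Menon and Larson~\cite{ML} also exclude them for mechanisms that give each agent a single interval and never discard desired cake.
\item Bei, Huzhang and Suksompong~\cite{BHS} show that an entire truthful mechanism for two agents cannot guarantee positive values if it allocates connected pieces, or if it is \emph{position oblivious}.
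\end{itemize}
Without such requirements, the best bound that we are aware of is $0.974031$, even for entire mechanisms.

\subsection{Our Results}
\label{sect:results}

Our main result lowers this bound to zero for entire mechanisms.
An agent is \emph{hungry} if her value density function is strictly positive.

\paragraph{Main Result}
\textit{For every $\alpha>0$, no deterministic mechanism for two hungry agents is truthful, entire and $\alpha$-approximately proportional.} (Theorem~\ref{thm:main})

\medskip

This resolves Problem~\ref{prob:constant} for entire mechanisms.
Since the agents are hungry, it also covers every mechanism that discards only cake that nobody wants.
For two agents and exact truthfulness, it therefore contains both of the results of~\cite{ML} mentioned above.
It also determines the optimal ratio for truthful chore division between two agents (Corollary~\ref{cor:chore}).

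The proof in~\cite{BST} pins down the allocations in a few instances, which is possible only when the guarantee is close to exact proportionality.
For small $\alpha$, we use an extremal argument instead.
We view every outcome as a trade away from one fixed allocation, and show that the lowest price at which agent~$2$ can buy cake from agent~$1$ is the same for a large class of reports of agent~$1$.
A trade at nearly this price leaves the mechanism no way to charge agent~$1$ for protecting her cake.

In the model with free disposal, we improve the constant of~\cite{BST}, with a shorter proof.

\paragraph{Result 2}
\textit{No deterministic mechanism for two hungry agents is truthful and $0.922$-approximately proportional, even with free disposal.} (Theorem~\ref{thm:disposal})

\medskip

We then show that every guarantee that tends to zero is achievable.
Let $\lambda(f)$ be the length of the shortest step of a piecewise-constant function $f$.

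\paragraph{Result 3}
\textit{Let $n\geq2$, and let $\varphi$ be a positive function with $\sup\varphi<1$ and $\varphi(\lambda)\to0$ as $\lambda\to0$.
There is a deterministic truthful mechanism with free disposal that gives each agent $i$ at least $\varphi(\lambda(f_i))$ times her proportional share, where $f_i$ is her value density function.} (Theorem~\ref{thm:slow})

\medskip

This answers Problem~\ref{prob:positive} affirmatively.
The mechanism allocates finite unions of intervals, and the guarantee of an agent does not depend on the reports of the others.
If measurable pieces are allowed, the upper and lower bounds meet.

\paragraph{Result 4}
\textit{For two agents, measurable pieces, and a nondecreasing $\varphi$ with $\sup\varphi<1$, the guarantee $\varphi$ is achievable by a truthful entire mechanism if and only if $\varphi(\lambda)\to0$ as $\lambda\to0$.} (Corollary~\ref{cor:tight})

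\medskip

We do not resolve Problem~\ref{prob:constant} for mechanisms with free disposal, and our impossibility results concern two agents only.
Sect.~\ref{sect:conclusion} discusses both gaps.

\subsection{Related Work}

\paragraph{Truthful cake cutting}
Further impossibility results under additional axioms appear in~\cite{AY,BCHTW}.
Bhattacharya and Khare~\cite{BK} study truthful division between two agents together with envy-freeness and efficiency.
In the Robertson--Webb query model, Br\^anzei and Miltersen~\cite{BM} prove that truthful protocols for two hungry agents are dictatorial.
Result~3 shows that direct-revelation mechanisms behave differently.
Exact proportionality becomes possible if truthfulness is required only in expectation~\cite{CLPP,MT}, or only in a Bayesian sense~\cite{GPTV}.

\paragraph{Indivisible and homogeneous items}
Amanatidis, Birmpas, Christodoulou and Markakis~\cite{ABCM} characterize the truthful mechanisms that allocate all of a set of indivisible items to two agents.
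Their starting point is that every single item is controlled by one agent, which has no immediate analogue when any piece can be cut further.
Our description of outcomes as trades is in the spirit of their exchange mechanisms, and of the fixed-price trading of Barber\`a and Jackson~\cite{BJ}, but we use neither characterization.
For homogeneous divisible items, Cole, Gkatzelis and Goel~\cite{CGG} obtain truthfulness by discarding resources in place of charging payments.

\paragraph{Chores}
Bei, Huzhang and Suksompong~\cite{BHS} pass between cakes and chores for two agents by swapping the pieces, and we use this reduction.
Sanpui~\cite{Sanpui} proves impossibility results for truthful envy-free chore cutting.
Li et al.~\cite{LTWWYZ} obtain tight bounds for two agents and indivisible chores.

\subsection{Structure of This Paper}
Sect.~\ref{sect:prelim} fixes the model.
Sect.~\ref{sect:entire} proves the main result and its consequence for chores.
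Sect.~\ref{sect:disposal} proves the bound for free disposal, and Sect.~\ref{sect:slow} presents the positive results.
Sect.~\ref{sect:conclusion} lists open problems.
\ref{append:measurable} extends the impossibility results to measurable pieces.

\section{Preliminaries}
\label{sect:prelim}

A \emph{piece} is a finite union of subintervals of $[0,1]$, except where we explicitly allow measurable sets.
Its length is $|X|$, and we identify pieces that differ by a set of length zero.
A \emph{value density function} is a piecewise-constant function $f:[0,1]\to\mathbb{R}_{\geq0}$ with finitely many steps, and we write
$$v_f(X)=\int_Xf(x)\,dx.$$
The constant function $1$ is denoted by $u$.

A (deterministic) \emph{mechanism} $\M$ maps each profile $F=(f_1,\ldots,f_n)$ to disjoint pieces $\M_1(F),\ldots,\M_n(F)$.
It is \emph{entire} if these pieces always cover $[0,1]$.
It is \emph{$\alpha$-approximately proportional} if, for all $F$ and $i$,
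$$v_{f_i}(\M_i(F))\geq\frac\alpha n\,v_{f_i}([0,1]).$$
It is \emph{truthful} if, for all $F$, $i$ and $f_i'$,
$$v_{f_i}(\M_i(f_i,F_{-i}))\geq v_{f_i}(\M_i(f_i',F_{-i})).$$

With two agents, we write $f$ for the function of agent~$1$ (she) and $g$ for the function of agent~$2$ (he), and we put $c=\alpha/2$.
In Sect.~\ref{sect:entire} and Sect.~\ref{sect:disposal}, a \emph{report} is a strictly positive value density function with at most three values, and mechanisms need only be defined on reports.

Both impossibility proofs start from the following standard monotonicity property, versions of which are used in~\cite{BST}.

\begin{lemma}\label{lem:monotone}
Let $\M$ be a truthful mechanism for two agents, and let $A=\M_1(u,u)$.
Suppose that a report $f$ satisfies $f\geq p$ on $A$ and $f\leq q$ outside $A$, where $p>q>0$.
Then $\M_1(f,u)=A$.
\end{lemma}
\begin{proof}
Let $S=\M_1(f,u)$.
Agent~$1$ with function $u$ does not gain by reporting $f$, so $|S\setminus A|\leq|A\setminus S|$.
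Agent~$1$ with function $f$ does not gain by reporting $u$, so $q|S\setminus A|\geq p|A\setminus S|$.
Since $p>q$, both lengths are zero.
\end{proof}

\section{Impossibility Result for Truthful Entire Mechanisms}
\label{sect:entire}

This section is devoted to the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>0$.
No mechanism is truthful, entire and $\alpha$-approximately proportional.
This remains true under all of the following restrictions:
\begin{itemize}
\item the number of agents is two;
\item both agents are hungry;
\item each value density function is piecewise-constant with at most three values.
\end{itemize}
\end{theorem}

Suppose that $\M$ is such a mechanism.
We may assume $\alpha\leq1$.
Fix the constants
$$c=\frac\alpha2,\qquad\gamma=\frac c6,\qquad\eta=\frac{\gamma c^2}4.$$
We will examine four instances.
The first defines a reference allocation $(A,B)$.
The second defines a price $\rho$ and a piece $Y\subseteq A$.
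The last two, shown in Table~\ref{tab:instances}, differ only in the report of agent~$1$, and they exhibit a profitable misreport.

\begin{table}[ht]
\centering
\begin{tabular}{llcccl}
\toprule
Instance & Function & on $Y$ & on $A\setminus Y$ & on $B$ & Outcome\\
\midrule
$(f_0,g^\ast)$ & $f_0$ & $1$ & $1$ & $\eta$ & agent~$1$ loses almost all of $Y$\\
 & $g^\ast$ & $(1+\gamma)\rho$ & $\rho/2$ & $1$ & (Proposition~\ref{prop:truth})\\
\midrule
$(f^\ast,g^\ast)$ & $f^\ast$ & $1/(\gamma|Y|)$ & $1$ & $\eta$ & she keeps part of $Y$ and loses little else\\
 & $g^\ast$ & $(1+\gamma)\rho$ & $\rho/2$ & $1$ & (Proposition~\ref{prop:lie})\\
\bottomrule
\end{tabular}
\caption{The two instances that yield the contradiction in the proof of Theorem~\ref{thm:main}.}
\label{tab:instances}
\end{table}

\begin{instance}\label{ins:1}
$(u,u)$. Let $A=\M_1(u,u)$ and $B=\M_2(u,u)=[0,1]\setminus A$.
\end{instance}

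Approximate proportionality gives $|A|\geq c$.
We describe every other outcome by comparing it with $(A,B)$.

\begin{definition}
The \emph{trade} in the instance $(f,g)$ consists of the piece $T(f,g)=A\cap\M_2(f,g)$ that agent~$2$ \emph{takes} and the piece $P(f,g)=B\cap\M_1(f,g)$ that he \emph{pays}.
\end{definition}

Since $\M$ is entire, the trade $(T,P)$ determines the allocation:
\begin{equation}\label{eqn:trade}
\M_1(f,g)=(A\setminus T)\cup P,\qquad\M_2(f,g)=(B\setminus P)\cup T.
\end{equation}
In particular, agent~$2$ with function $g$ compares trades by his \emph{gain} $v_g(T)-v_g(P)$.

\begin{definition}
A report $f$ is \emph{anchored} if $f\geq1$ on $A$ and $f=\eta$ on $B$.
Let $f_0$ be the anchored report that equals $1$ on $A$.
\end{definition}

Against an anchored report, agent~$2$ can always decline to trade.

\begin{proposition}\label{prop:decline}
If $f$ is anchored, then $\M(f,u)=(A,B)$, and $v_g(T(f,g))\geq v_g(P(f,g))$ for every report $g$.
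\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:monotone}, since $\eta<1$ and $\M$ is entire.
Thus agent~$2$ obtains the gain $0$ by reporting $u$, and the second claim follows from truthfulness.
\end{proof}

\subsection{The Lowest Price of a Trade}

Let $\rho$ be the lowest price, per unit of length, at which agent~$2$ can take cake when agent~$1$ reports $f_0$:
$$\rho=\inf\left\{\frac{|P(f_0,g)|}{|T(f_0,g)|}\;:\;g\text{ is a report with }|T(f_0,g)|>0\right\}.$$

\begin{proposition}\label{prop:bounds}
$1\leq\rho\leq2/c^2$. In particular, $2\eta\rho\leq\gamma$.
\end{proposition}
\begin{proof}
Against $f_0$, agent~$2$ with function $u$ receives $B$, and he does not gain by reporting any $g$.
Hence $|T(f_0,g)|\leq|P(f_0,g)|$ for all $g$, which gives $\rho\geq1$.

Now let $g$ equal $1$ on $A$ and $c^2/2$ on $B$.
By approximate proportionality,
$$|T(f_0,g)|+\frac{c^2}2\geq v_g(\M_2(f_0,g))\geq c|A|\geq c^2.$$
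So $|T(f_0,g)|\geq c^2/2$, while $|P(f_0,g)|\leq1$.
This gives $\rho\leq2/c^2$.
\end{proof}

The next proposition is the key step: no anchored report lets agent~$2$ trade more cheaply than $f_0$ does.
The reason is that an anchored agent~$1$ dislikes cheap trades.
If one of her reports made such a trade available, she would block it by reporting $f_0$.

\begin{proposition}\label{prop:price}
If $f$ is anchored, then $|P(f,g)|\geq\rho|T(f,g)|$ for every report $g$.
\end{proposition}
\begin{proof}
Suppose that $|P(f,g)|<\rho|T(f,g)|$.
Choose $t\in(0,\rho)$ with $|P(f,g)|<t|T(f,g)|$, and let $g'$ equal $t$ on $A$ and $1$ on $B$.

Consider first the instance $(f_0,g')$, with trade $(T',P')$.
Proposition~\ref{prop:decline} and the definition of $\rho$ give $t|T'|\geq|P'|\geq\rho|T'|$.
Since $t<\rho$, both $T'$ and $P'$ have length zero.
Hence $\M_1(f_0,g')=A$.

Consider next the instance $(f,g')$, with trade $(T'',P'')$.
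Agent~$2$ could report $g$, so
$$t|T''|-|P''|\geq t|T(f,g)|-|P(f,g)|>0.$$
It follows that $|T''|>0$ and, since $\eta t<\eta\rho<1$,
$$v_f(P'')=\eta|P''|<\eta t|T''|<|T''|\leq v_f(T'').$$
By~(\ref{eqn:trade}), agent~$1$ with function $f$ receives less than $v_f(A)$ against $g'$.
She would receive $A$ by reporting $f_0$, which contradicts truthfulness.
\end{proof}

The infimum $\rho$ need not be attained, so we fix a trade whose price is close to it.

\begin{instance}\label{ins:2}
$(f_0,g_0)$, where $g_0$ is a report such that $Y=T(f_0,g_0)$ satisfies
$$|Y|>0\qquad\text{and}\qquad|P(f_0,g_0)|\leq(1+\gamma^2)\rho|Y|.$$
\end{instance}

The piece $Y$ may be very short, so all the estimates below are relative to $|Y|$.
Define
$$g^\ast(x)=\begin{cases}(1+\gamma)\rho & x\in Y\\ \rho/2 & x\in A\setminus Y\\ 1 & x\in B.\end{cases}$$
An agent~$2$ with this function makes a small profit by buying from $Y$ at the lowest price, and a large loss by buying from the rest of $A$.
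So he cannot afford to take much outside $Y$, whichever anchored report he faces.

\begin{proposition}\label{prop:little}
Let $f$ be anchored, and let $(T,P)$ be the trade in $(f,g^\ast)$. Then
\begin{equation}\label{eqn:gain}
0\leq v_{g^\ast}(T)-v_{g^\ast}(P)\leq\gamma\rho|T\cap Y|-\frac\rho2|T\setminus Y|.
\end{equation}
Moreover, $|T\setminus Y|\leq2\gamma|Y|$ and $|P|\leq2\rho|Y|$.
\end{proposition}
\begin{proof}
The first inequality in~(\ref{eqn:gain}) is Proposition~\ref{prop:decline}.
For the second, note that
$$v_{g^\ast}(T)=(1+\gamma)\rho|T\cap Y|+\frac\rho2|T\setminus Y|,$$
whereas Proposition~\ref{prop:price} gives $v_{g^\ast}(P)=|P|\geq\rho|T\cap Y|+\rho|T\setminus Y|$.

From~(\ref{eqn:gain}) we obtain $|T\setminus Y|\leq2\gamma|T\cap Y|\leq2\gamma|Y|$.
Finally, $|P|\leq v_{g^\ast}(T)\leq(1+\gamma)\rho|Y|+\gamma\rho|Y|\leq2\rho|Y|$.
\end{proof}

\subsection{A Profitable Misreport}

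We now compare two reports of agent~$1$ against $g^\ast$.
In both cases, we evaluate her piece with $f_0$.

\begin{instance}\label{ins:3}
$(f_0,g^\ast)$.
\end{instance}

\begin{proposition}\label{prop:truth}
$v_{f_0}(\M_1(f_0,g^\ast))\leq|A|-(1-2\gamma)|Y|$.
\end{proposition}
\begin{proof}
Let $(T,P)$ be the trade in this instance.
By reporting $g_0$, agent~$2$ would obtain the trade of Instance~\ref{ins:2}, with a gain of at least
$$(1+\gamma)\rho|Y|-(1+\gamma^2)\rho|Y|=\gamma\rho(1-\gamma)|Y|.$$
By truthfulness, his actual gain is at least as large.
By~(\ref{eqn:gain}), it is at most $\gamma\rho|T\cap Y|$.
Hence $|T|\geq(1-\gamma)|Y|$.
Propositions~\ref{prop:bounds} and~\ref{prop:little} give $\eta|P|\leq2\eta\rho|Y|\leq\gamma|Y|$.
Therefore
$$v_{f_0}(\M_1(f_0,g^\ast))=|A|-|T|+\eta|P|\leq|A|-(1-2\gamma)|Y|.\qedhere$$
\end{proof}

\begin{instance}\label{ins:4}
$(f^\ast,g^\ast)$, where
$$f^\ast(x)=\begin{cases}1/(\gamma|Y|) & x\in Y\\ 1 & x\in A\setminus Y\\ \eta & x\in B.\end{cases}$$
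\end{instance}

The report $f^\ast$ is anchored, because $\gamma|Y|\leq1$.
It puts most of its weight on $Y$, so the mechanism must leave part of $Y$ to agent~$1$.

\begin{proposition}\label{prop:lie}
$v_{f_0}(\M_1(f^\ast,g^\ast))\geq|A|-(1-3\gamma)|Y|$.
\end{proposition}
\begin{proof}
Let $(T,P)$ be the trade in this instance.
We have $v_{f^\ast}(Y)=1/\gamma$, and $f^\ast\leq1$ outside $Y$.
Approximate proportionality for agent~$1$ gives
$$\frac{|Y\setminus T|}{\gamma|Y|}+1\geq v_{f^\ast}(\M_1(f^\ast,g^\ast))\geq\frac c\gamma=6.$$
Hence $|Y\setminus T|\geq5\gamma|Y|$, that is, $|T\cap Y|\leq(1-5\gamma)|Y|$.
Proposition~\ref{prop:little} gives $|T\setminus Y|\leq2\gamma|Y|$, so $|T|\leq(1-3\gamma)|Y|$.
By~(\ref{eqn:trade}), agent~$1$ receives all of $A\setminus T$, which is worth $|A|-|T|$ under $f_0$.
\end{proof}

By Propositions~\ref{prop:truth} and~\ref{prop:lie}, when agent~$2$ reports $g^\ast$, agent~$1$ with function $f_0$ gains at least $\gamma|Y|>0$ by reporting $f^\ast$.
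This contradicts truthfulness, and Theorem~\ref{thm:main} is proved.

\subsection{Chore Division}

In chore division, $v_{f_i}$ is a cost that agent $i$ wants to minimize, and the whole interval must be allocated.
A mechanism for two agents has \emph{ratio} $\beta$ if each agent $i$ always incurs a cost of at most $\frac\beta2v_{f_i}([0,1])$.
Giving the whole chore to a fixed agent is truthful and has ratio $2$.

\begin{corollary}\label{cor:chore}
No deterministic truthful chore division mechanism for two agents has ratio $\beta<2$, even for strictly positive piecewise-constant costs with at most three values.
\end{corollary}
\begin{proof}
Following~\cite{BHS}, run such a mechanism on a cake and swap the two pieces.
Minimizing $v_{f_i}$ on a piece is the same as maximizing it on the complement, so the resulting mechanism is truthful.
It is also entire and $(2-\beta)$-approximately proportional, contrary to Theorem~\ref{thm:main}.
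\end{proof}

\section{Impossibility Result with Free Disposal}
\label{sect:disposal}

We now drop the assumption that the mechanism is entire.

\begin{theorem}\label{thm:disposal}
No mechanism is truthful and $0.922$-approximately proportional.
This remains true under all of the following conditions:
\begin{itemize}
\item the number of agents is two, and both are hungry;
\item each value density function is piecewise-constant with at most three values;
\item the mechanism may discard cake.
\end{itemize}
\end{theorem}

The outline of the proof is that of~\cite{BST}.
In a final instance, one agent is forced to take a piece $Y$, and the other cannot make up for this loss elsewhere.
The improvement comes from the choice of the function $g_1$ below.
It yields exactly the linear inequality that the final instance needs, so we never have to determine the intermediate allocations.

Suppose that $\M$ is truthful and $2c$-approximately proportional, where $c=0.461$, and let $\delta=10^{-4}$.
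Let $A=\M_1(u,u)$ and $a=|A|$, so that $a\geq c$.

\begin{instance}\label{ins:5}
$(f_1,g_1)$, where
$$f_1(x)=\begin{cases}1 & x\in A\\ \delta & x\notin A\end{cases}\qquad\text{and}\qquad g_1(x)=\begin{cases}1 & x\in A\\ c & x\notin A.\end{cases}$$
\end{instance}

Let $X=\M_2(f_1,g_1)\cap A$ and $Y=\M_2(f_1,g_1)\setminus A$.
Approximate proportionality for agent~$2$ gives
\begin{equation}\label{eqn:lower}
|X|+c|Y|\geq c\bigl(a+c(1-a)\bigr).
\end{equation}

\begin{instance}\label{ins:6}
$(f_2,g_2)$, where
$$f_2(x)=\begin{cases}1 & x\in A\\ 1-\delta & x\in Y\\ \delta & \text{otherwise}\end{cases}\qquad\text{and}\qquad g_2(x)=\begin{cases}1 & x\in Y\\ \delta & x\in X\\ \delta^2 & \text{otherwise.}\end{cases}$$
\end{instance}

Let $S=\M_1(f_2,g_2)$.
We bound the parts of $S$ in $A$ and in $Y$ separately.

\begin{proposition}\label{prop:inA}
$|S\cap A|\leq a-|X|+2\delta$.
\end{proposition}
\begin{proof}
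Consider the instance $(f_1,g_2)$, and let $Z=\M_2(f_1,g_2)$.
Agent~$2$ could obtain $X\cup Y$ by reporting $g_1$.
Hence
$$|Y|+\delta|Z\cap X|+\delta^2\geq v_{g_2}(Z)\geq|Y|+\delta|X|,$$
and $|Z\cap X|\geq|X|-\delta$.
So agent~$1$ receives a length of at most $a-|X|+\delta$ from $A$, and $v_{f_1}(\M_1(f_1,g_2))\leq a-|X|+2\delta$.
She does not gain by reporting $f_2$, so $|S\cap A|\leq v_{f_1}(S)\leq a-|X|+2\delta$.
\end{proof}

\begin{proposition}\label{prop:inY}
$|S\cap Y|\leq1-a-c+\delta$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:monotone}, $\M_1(f_2,u)=A$.
So $\M_2(f_2,u)$ is a piece of length at least $c$ in the complement of $A$, and it misses a length of at most $1-a-c$ from $Y$.
Agent~$2$ could obtain this piece in Instance~\ref{ins:6} by reporting $u$.
Hence $v_{g_2}(\M_2(f_2,g_2))\geq|Y|-(1-a-c)$.
The complement of $Y$ is worth at most $\delta$ to him, so he receives a length of at least $|Y|-(1-a-c)-\delta$ from $Y$.
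\end{proof}

The two propositions, together with $f_2=\delta$ outside $A\cup Y$, give
$$v_{f_2}(S)\leq(a-|X|+2\delta)+(1-a-c+\delta)+\delta=1-c-|X|+4\delta.$$
Approximate proportionality for agent~$1$ requires $v_{f_2}(S)\geq c(a+|Y|)-\delta$.
Therefore
$$|X|+c|Y|\leq1-c-ca+5\delta.$$
Combining this with~(\ref{eqn:lower}) yields $(2c-c^2)a\leq1-c-c^2+5\delta$.
Since $a\geq c$, we obtain
$$c^3-3c^2-c+1\geq-5\delta=-0.0005.$$
For $c=0.461$, the left-hand side is $-0.000590819$.
This contradiction proves Theorem~\ref{thm:disposal}.

\section{Truthful Mechanisms with Slowly Vanishing Guarantees}
\label{sect:slow}

In this section, the number of agents is arbitrary, and the agents need not be hungry.
For a value density function $f$, let $\lambda(f)>0$ be the length of the shortest interval in the coarsest partition of $[0,1]$ into intervals on which $f$ is constant.
Values at isolated points are ignored.

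\begin{definition}
Let $\varphi:(0,1]\to(0,1)$.
A mechanism has \emph{guarantee} $\varphi$ if, for every profile $F=(f_1,\ldots,f_n)$ and every agent $i$,
$$v_{f_i}(\M_i(F))\geq\frac{\varphi(\lambda(f_i))}n\,v_{f_i}([0,1]).$$
\end{definition}

\subsection{A Truthful Mechanism for Any Number of Agents}

\begin{theorem}\label{thm:slow}
Let $n\geq2$, and let $\varphi:(0,1]\to(0,1)$ satisfy $\sup\varphi<1$ and $\lim_{\lambda\to0}\varphi(\lambda)=0$.
There is a truthful mechanism with free disposal that has guarantee $\varphi$ and allocates finite unions of intervals.
In particular, it gives a positive value to every agent who has a positive value for the cake.
\end{theorem}

The idea is to reserve for each agent a sequence of periodic sets, which we call combs, of decreasing length and rapidly decreasing period.
An agent receives her favorite comb, and a finer comb has priority over a coarser one.
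To keep the options of an agent independent of her own report, we remove from them all the finer combs that the other agents \emph{might} choose.
The construction is modeled on the classical measurable sets that meet every interval in positive but not full measure (see, e.g.,~\cite{Rudin}).

Choose an integer $q\geq4$ with $(1-1/q)^2\geq\sup\varphi$, and let $w_k=(2q)^{1-k}$ for $k\geq1$.
Then $w_1=1$ and $\sum_{k\geq2}w_k\leq1/q$.
Choose positive integers $N_1<N_2<\cdots$ such that, for every $k$,
\begin{enumerate}
\item $N_{k+1}$ is a multiple of $nN_k/w_k$, and
\item $\varphi(\lambda)\leq(1-1/q)^2w_{k+1}$ whenever $\lambda<q/N_k$.
\end{enumerate}
The \emph{level} $\ell(f)$ of a function $f$ is the least $k$ with $\lambda(f)\geq q/N_k$.
We have
\begin{equation}\label{eqn:level}
\varphi(\lambda(f))\leq(1-1/q)^2\,w_{\ell(f)}.
\end{equation}
This follows from the choice of $q$ if $\ell(f)=1$, and from the second condition with $k=\ell(f)-1$ otherwise.

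Writing $\{y\}$ for the fractional part of $y$, define the combs
$$C_{i,k}=\left\{x\in[0,1):\frac{(i-1)w_k}n\leq\{N_kx\}<\frac{iw_k}n\right\},\qquad D_k=\bigcup_{i=1}^nC_{i,k}.$$
For $m\geq1$ and $L\in\{1,2,\ldots,\infty\}$, let
$$S_i(m,L)=C_{i,m}\setminus\bigcup_{m<k\leq L}D_k,$$
where $k$ ranges over the integers.
For finite $L$, this is a finite union of intervals.
The mechanism is given as Mechanism~\ref{alg:comb}.

\begin{algorithm}
\caption{A truthful mechanism with guarantee $\varphi$}
\label{alg:comb}
\begin{algorithmic}[1]
\STATE compute $\ell_i=\ell(f_i)$ for each agent $i$
\FOR{$i=1,\ldots,n$}
\STATE $L_i\leftarrow\max_{j\neq i}\ell_j$
\STATE let $m_i$ be the smallest $m\in\{1,\ldots,\ell_i\}$ that maximizes $v_{f_i}(S_i(m,L_i))$
\ENDFOR
\RETURN $(S_1(m_1,L_1),\ldots,S_n(m_n,L_n))$
\end{algorithmic}
\end{algorithm}

We first show that a comb whose period is much shorter than the steps of $f$ has a value roughly proportional to its length.

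\begin{proposition}\label{prop:comb}
If $m\geq\ell(f)$, then for all $i$ and $L$,
$$\left(1-\frac1q\right)^2\frac{w_m}n\,v_f([0,1])\leq v_f(S_i(m,L))\leq\left(1+\frac1q\right)\frac{w_m}n\,v_f([0,1]).$$
\end{proposition}
\begin{proof}
Write $S=S_i(m,L)$.
For $k>m$, the first condition on the sequence $(N_k)$ implies that $C_{i,m}$ is a union of intervals of the form $[j/N_k,(j+1)/N_k)$.
The set $D_k$ occupies a $w_k$ fraction of each of them.
Since $|C_{i,m}|=w_m/n$ and $\sum_{k\geq2}w_k\leq1/q$,
$$\left(1-\frac1q\right)\frac{w_m}n\leq|S|\leq\frac{w_m}n.$$

Every $N_k$ with $k>m$ is a multiple of $N_m$, so $S$ has period $1/N_m$.
Hence, for any interval $I\subseteq[0,1]$, the length $|S\cap I|$ lies between $(|I|-1/N_m)|S|$ and $(|I|+1/N_m)|S|$.
If $I$ is a step of $f$, then $1/N_m\leq|I|/q$, so $|S\cap I|$ lies between $(1-1/q)|I||S|$ and $(1+1/q)|I||S|$.
Multiplying by the value of $f$ on $I$ and summing over the steps proves the claim.
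\end{proof}

\begin{lemma}\label{lem:feasible}
Mechanism~\ref{alg:comb} outputs disjoint pieces and has guarantee $\varphi$.
\end{lemma}
\begin{proof}
Let $i\neq j$.
If $m_i=m_j$, their pieces lie in the disjoint combs $C_{i,m_i}$ and $C_{j,m_i}$.
If $m_i<m_j$, then $m_i<m_j\leq\ell_j\leq L_i$.
So the piece of agent $i$ avoids $D_{m_j}$, which contains the piece of agent $j$.

Agent $i$ receives a value of at least $v_{f_i}(S_i(\ell_i,L_i))$.
The guarantee follows from Proposition~\ref{prop:comb} and~(\ref{eqn:level}).
\end{proof}

\begin{lemma}\label{lem:truthful}
Mechanism~\ref{alg:comb} is truthful.
\end{lemma}
\begin{proof}
The number $L_i$ does not depend on the report of agent $i$.
So, whatever she reports, she receives $S_i(m,L_i)$ for some $m\geq1$.
Let $\ell_i$ be her true level.
Truthful reporting gives her the best of these pieces with $m\leq\ell_i$.
For $m>\ell_i$, we have $w_m\leq w_{\ell_i}/(2q)$, and $(1+1/q)/(2q)\leq(1-1/q)^2$ because $q\geq4$.
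Proposition~\ref{prop:comb} then gives $v_{f_i}(S_i(m,L_i))\leq v_{f_i}(S_i(\ell_i,L_i))$.
\end{proof}

Theorem~\ref{thm:slow} follows from Lemmas~\ref{lem:feasible} and~\ref{lem:truthful}.
It is an existence result: when $\varphi$ decays slowly, the pieces consist of very many intervals.

\subsection{Entire Mechanisms with Measurable Pieces}

If pieces may be arbitrary measurable sets, the combs can be used without consulting the agents at all.
This shows that Theorem~\ref{thm:main} cannot be strengthened to any rate of decay in that model.

\begin{corollary}\label{cor:tight}
Let $\varphi:(0,1]\to(0,1)$ be nondecreasing with $\sup\varphi<1$, and allow measurable pieces.
A truthful entire mechanism for two agents with guarantee $\varphi$ exists if and only if $\lim_{\lambda\to0}\varphi(\lambda)=0$.
The ``if'' direction holds for any number of agents.
\end{corollary}
\begin{proof}
Suppose that the limit is $0$.
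We have $D_1=[0,1)$ and $\sum_k|D_k|<\infty$.
By the Borel--Cantelli lemma, for almost every $x$ there is a largest $k$ with $x\in D_k$.
Give $x$ to the agent $i$ with $x\in C_{i,k}$ for this $k$, and give the remaining null set to agent~$1$.
This allocation is entire.
It does not depend on the reports, so the mechanism that always outputs it is truthful.
The piece of agent $i$ contains $S_i(\ell(f_i),\infty)$, so Proposition~\ref{prop:comb} and~(\ref{eqn:level}) give the guarantee.

If the limit is $\alpha>0$, then a mechanism with guarantee $\varphi$ is $\alpha$-approximately proportional.
This is excluded by Theorem~\ref{thm:main}, which holds for measurable pieces by~\ref{append:measurable}.
\end{proof}

\section{Conclusion and Future Work}
\label{sect:conclusion}

When two agents must share the entire cake, or an entire chore, no deterministic truthful mechanism gives any nontrivial constant approximation of proportionality.
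On the other hand, with free disposal, every guarantee that is bounded away from $1$ and vanishes for finely oscillating valuations is achievable.
Three questions remain.

\subsection{Free Disposal}
For two agents, Theorems~\ref{thm:disposal} and~\ref{thm:slow} place the truth between ``anything tending to zero'' and $0.922$.
The proof of Theorem~\ref{thm:main} relies on~(\ref{eqn:trade}): whatever agent~$1$ gives up goes to agent~$2$, and so it is limited by the price $\rho$.
With free disposal, a mechanism can charge her for protecting $Y$ by destroying a part of $A\setminus Y$, much as in~\cite{CGG}.
We have not been able to exclude this possibility or to exploit it.

\begin{openP}
Does Theorem~\ref{thm:main} hold for mechanisms with free disposal?
\end{openP}

\subsection{More Than Two Agents}
Fixing the reports of $n-2$ agents turns an $\alpha$-approximately proportional mechanism for $n$ agents into a mechanism for two agents with free disposal and ratio $2\alpha/n$.
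So a positive answer to the preceding problem would give the impossibility for every $n$ and every $\alpha>0$.
At present, as noted in~\cite{BST}, even exact proportionality is not excluded for any fixed $n\geq3$.

\begin{openP}
For a fixed $n\geq3$, is there a truthful entire mechanism that is $\alpha$-approximately proportional for some $\alpha>0$?
\end{openP}

\subsection{Positive Values without Free Disposal}
Mechanism~\ref{alg:comb} discards cake, and the allocation in Corollary~\ref{cor:tight} is not a finite union of intervals.
We do not know whether both features can be avoided at once.

\begin{openP}
Is there a truthful entire mechanism for two agents that allocates finite unions of intervals and gives a positive value to each agent who values the cake?
\end{openP}

\appendix

\section{Impossibility Results for Measurable Pieces}
\label{append:measurable}

The proofs in Sect.~\ref{sect:entire} and Sect.~\ref{sect:disposal} define new reports in terms of allocated pieces.
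If these pieces are merely measurable, the resulting functions need not be piecewise-constant.
We show that the theorems hold nevertheless.

\begin{proposition}
Theorems~\ref{thm:main} and~\ref{thm:disposal} remain true for mechanisms that map piecewise-constant reports to Lebesgue measurable pieces.
\end{proposition}
\begin{proof}
The proofs of Lemma~\ref{lem:monotone} and of the two theorems use only the following structure:
\begin{itemize}
\item the pieces form an algebra $\mathcal{B}$ of subsets of a set $\Omega$;
\item $|\cdot|$ is a finitely additive probability measure on $\mathcal{B}$;
\item the reports are the positive functions on $\Omega$ with at most three values whose level sets belong to $\mathcal{B}$.
\end{itemize}
So both theorems hold for every such triple $(\Omega,\mathcal{B},|\cdot|)$.

Let $\Omega=\{1,2,\ldots\}\times[0,1]$, and fix a nonprincipal ultrafilter $\mathcal{U}$ on the positive integers.
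Let $\mathcal{B}$ consist of the sets $E\subseteq\Omega$ whose sections $E_k=\{x:(k,x)\in E\}$ are all finite unions of intervals, and put $|E|=\lim_{\mathcal{U}}|E_k|$.
The sections $f_k$ of a report $f$ on $\Omega$ are reports on $[0,1]$.
They are uniformly bounded, and $v_f(E)=\lim_{\mathcal{U}}v_{f_k}(E_k)$.

Let $\M$ be a truthful $\alpha$-approximately proportional mechanism on $[0,1]$ with measurable pieces.
For reports $f,g$ on $\Omega$ and each $k$, choose disjoint finite unions of intervals $E_{1,k}$ and $E_{2,k}$ such that
$$\bigl|E_{i,k}\,\triangle\,\M_i(f_k,g_k)\bigr|\leq\frac1k\qquad(i=1,2).$$
If $\M$ is entire, choose them to be complementary.
Let $\widetilde\M_i(f,g)$ be the member of $\mathcal{B}$ with sections $E_{i,k}$.
For every report $h$ on $\Omega$,
$$v_h\bigl(\widetilde\M_i(f,g)\bigr)=\lim_{\mathcal{U}}v_{h_k}\bigl(\M_i(f_k,g_k)\bigr).$$
The inequalities that define truthfulness and $\alpha$-approximate proportionality therefore pass from $\M$ to $\widetilde\M$.
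Moreover, $\widetilde\M$ is entire if $\M$ is.
Applying the two theorems to $\widetilde\M$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Steinhaus}
H.~Steinhaus, The problem of fair division, Econometrica 16 (1948) 101--104.

\bibitem{CLPP}
Y.~Chen, J.~K. Lai, D.~C. Parkes, A.~D. Procaccia, Truth, justice, and cake cutting, Games and Economic Behavior 77 (2013) 284--297.

\bibitem{BST}
X.~Bu, J.~Song, B.~Tao, On existence of truthful fair cake cutting mechanisms, Artificial Intelligence 319 (2023) 103904. arXiv:2104.07387.

\bibitem{Tao}
B.~Tao, On existence of truthful fair cake cutting mechanisms, in: Proceedings of the ACM Conference on Economics and Computation (EC), 2022.

\bibitem{ML}
V.~Menon, K.~Larson, Deterministic, strategyproof, and fair cake cutting, in: Proceedings of IJCAI, 2017. arXiv:1705.06306.

\bibitem{BHS}
X.~Bei, G.~Huzhang, W.~Suksompong, Truthful fair division without free disposal, Social Choice and Welfare 55 (2020) 523--545.

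\bibitem{AY}
H.~Aziz, C.~Ye, Cake cutting algorithms for piecewise constant and piecewise uniform valuations, in: Proceedings of WINE, 2014.

\bibitem{BCHTW}
X.~Bei, N.~Chen, G.~Huzhang, B.~Tao, J.~Wu, Cake cutting: Envy and truth, in: Proceedings of IJCAI, 2017.

\bibitem{BK}
M.~Bhattacharya, O.~Khare, Envy-free, efficient and strategy-proof division of a heterogeneous good between two agents, arXiv:2606.06059 (2026).

\bibitem{BM}
S.~Br\^anzei, P.~B. Miltersen, A dictatorship theorem for cake cutting, in: Proceedings of IJCAI, 2015.

\bibitem{MT}
E.~Mossel, O.~Tamuz, Truthful fair division, in: Proceedings of SAGT, 2010.

\bibitem{GPTV}
V.~Gkatzelis, A.~Psomas, X.~Tan, P.~Verma, Getting more by knowing less: Bayesian incentive compatible mechanisms for fair division, arXiv:2306.02040 (2023).

\bibitem{ABCM}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, E.~Markakis, Truthful allocation mechanisms without payments: Characterization and implications on fairness, in: Proceedings of EC, 2017. arXiv:1705.10706.

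\bibitem{BJ}
S.~Barber\`a, M.~O. Jackson, Strategy-proof exchange, Econometrica 63 (1995) 51--87.

\bibitem{CGG}
R.~Cole, V.~Gkatzelis, G.~Goel, Mechanism design for fair division: Allocating divisible items without payments, in: Proceedings of EC, 2013. arXiv:1212.1522.

\bibitem{Sanpui}
M.~A. Sanpui, Chore cutting: Envy and truth, arXiv:2301.09306 (2023).

\bibitem{LTWWYZ}
B.~Li, B.~Tao, F.~Wang, X.~Wu, M.~Yang, S.~Zhou, When is truthfully allocating chores no harder than goods?, arXiv:2505.01629 (2025).

\bibitem{Rudin}
W.~Rudin, Well-distributed measurable sets, American Mathematical Monthly 90 (1983) 41--42.

\end{thebibliography}

\end{document}
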